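\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\exc}{\operatorname{exc}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\msn}{\mathcal{S}_n}
\newcommand{\lrf}[1]{\lfloor #1\rfloor}

\title{Two-colored cycles and bi-gamma-positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n(x,p,q)$ count the permutations of $n$ letters by excedances, fixed
points and cycles. For $p,q\in[0,1]$, a theorem of Ma, Ma, Yeh and Yeh states
that $A_n(x,1,q)$ is bi-$\gamma$-positive and that $A_n(x,p,q)$ is
alternatingly increasing. We read both statements off one identity, obtained
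by coloring each cycle red or blue. The same argument gives more: for
$p,q\geqslant0$, the polynomials $A_n(x,p,q)$ are bi-$\gamma$-positive for all
$n$ if and only if $pq\leqslant1$ and $p^2q\leqslant1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the unimodality theorem of Ma, Ma, Yeh and
Yeh~\cite{MMYY} for the joint distribution of excedances, fixed points and
cycles. The proof also strengthens the conclusion and finds the exact range of
parameters in which it holds.

For $m\geqslant0$, write $\Gamma_m$ for the set of nonnegative linear
combinations of the polynomials $x^i(1+x)^{m-2i}$, $0\leqslant i\leqslant m/2$,
and put $\Gamma_{-1}=\{0\}$. The members of $\Gamma_m$ are the
{\it $\gamma$-positive} polynomials with center $m/2$. Multiplying the
generators shows that
\begin{equation}\label{product}
\Gamma_\ell\,\Gamma_m\subseteq\Gamma_{\ell+m},\qquad
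x\Gamma_m\subseteq\Gamma_{m+2}.
\end{equation}

\begin{definition}
A polynomial $f(x)=\sum_i f_ix^i$ of degree $m$ is \emph{bi-$\gamma$-positive}
if $f(x)=a(x)+xb(x)$ with $a(x)\in\Gamma_m$ and $b(x)\in\Gamma_{m-1}$. It is
\emph{alternatingly increasing} if
$$0\leqslant f_0\leqslant f_m\leqslant f_1\leqslant f_{m-1}\leqslant\cdots
\leqslant f_{\lrf{(m+1)/2}}.$$
By convention, the zero polynomial has both properties.
\end{definition}

The pair $(a(x),b(x))$ is determined by $f(x)$, and is known as its
{\it symmetric decomposition}. The following fact is standard,
see~\cite{BJM,BS}.

\begin{proposition}\label{prop-alt}
A bi-$\gamma$-positive polynomial is alternatingly increasing.
\end{proposition}
\begin{proof}
Like binomial coefficients, the coefficients $a_i$ of $a(x)$ and $b_i$ of
$b(x)$ are nonnegative, symmetric and weakly increasing up to the center.
With $b_{-1}=0$, we have $f_i=a_i+b_{i-1}$ and $f_{m-i}=a_i+b_i$. Hence
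$f_{m-i}-f_i=b_i-b_{i-1}\geqslant0$ for $i<m-i$, and
$f_{i+1}-f_{m-i}=a_{i+1}-a_i\geqslant0$ for $i+1<m-i$.
\end{proof}

For a permutation $\pi$ in the symmetric group $\msn$ on $[n]=\{1,\ldots,n\}$,
write $\exc(\pi)$ for the number of $i$ with $\pi(i)>i$, $\fix(\pi)$ for the
number of fixed points, and $\cyc(\pi)$ for the number of cycles. The
{\it $(p,q)$-Eulerian polynomials} are
$$A_n(x,p,q)=\sum_{\pi\in\msn}x^{\exc(\pi)}p^{\fix(\pi)}q^{\cyc(\pi)},$$
and $A_n(x)=A_n(x,1,1)$ is the classical Eulerian polynomial, with $A_0(x)=1$.
Foata and Sch\"utzenberger~\cite{FS} proved that $A_n(x)$ is $\gamma$-positive,
and Shin and Zeng~\cite{SZ} did the same for $A_n(x,0,q)$ with $q\geqslant0$.
Chen, Tang and Zhao~\cite{CTZ} showed that the type $B$ derangement polynomial
$2^nA_n(x,1/2,1)$ is alternatingly increasing. These results led to the
following theorem.

\begin{theorem}[{\cite[Theorem~10]{MMYY}}]\label{thm-MMYY}
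For $p,q\in[0,1]$ and $n\geqslant1$:

{\it $(i)$} $A_n(x,1,q)$ is bi-$\gamma$-positive;

{\it $(ii)$} $A_n(x,p,q)$ is alternatingly increasing.
\end{theorem}

The proof in~\cite{MMYY} has three stages. A change of grammar gives coupled
recurrences for the $\gamma$-coefficients of $a(x)$ and $b(x)$, which
prove~$(i)$. A second grammar gives a $\gamma$-expansion of the coefficient of
each power of $p$. A comparison criterion~\cite[Theorem~6]{MMYY} then combines
the two to prove~$(ii)$. Later, Yan, Yang and Lin~\cite{YYL} proved~$(i)$ for
$q=1/k$, with $k$ a positive integer, by means of labeled forests. Liu, Liu, Ma
and Zhang~\cite[Section~2.1]{LLMZ} derived the coupled recurrences without
grammars, which is the shortest earlier proof of~$(i)$ that we know. The case
$q=1$ of~$(ii)$, even with bi-$\gamma$-positivity, follows from work on the
derangement transformation, see~\cite{BS} and~\cite[Section~4]{AthEuler}. For
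the whole of~$(ii)$ we know only the original proof.

Our main result contains both parts of Theorem~\ref{thm-MMYY}.

\begin{theorem}\label{thm-main}
For real numbers $p,q\geqslant0$, the following are equivalent:

{\it $(a)$} $pq\leqslant1$ and $p^2q\leqslant1$;

{\it $(b)$} $A_n(x,p,q)$ is bi-$\gamma$-positive for all $n\geqslant1$;

{\it $(c)$} $A_n(x,p,q)$ is alternatingly increasing for all $n\geqslant1$.
\end{theorem}

The idea is to write the weight $q$ of a cycle of length $\ell\geqslant2$ as
$(pq)^\ell+\bigl(q-(pq)^\ell\bigr)$. Expanding produces the symmetric
decomposition directly, and this one step replaces all three stages above.

Several ingredients have precedents. Counting excedances one cycle at a time is
how Brenti~\cite{Brenti} treated conjugacy classes. Br\"and\'en and
Jochemko~\cite{BJ} used permutations with two-colored fixed points to obtain
the alternatingly increasing property for Eulerian transforms. Our
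identity~\eqref{key} has the same shape as Athanasiadis's
expansion~\cite{AthTheta} of the $h$-polynomial of a triangulated simplex in
Eulerian and theta polynomials, and we borrow the letter $\theta$ from there.
We have not found the splitting of the cycle weights, or
Theorem~\ref{thm-main}, in earlier work.

Section~\ref{sec-proof} proves both theorems, without relying on any cited
result. Section~\ref{sec-applications} records two by-products.

\section{Proof of Theorems~\ref{thm-MMYY} and~\ref{thm-main}}\label{sec-proof}

We need two classical facts about Eulerian polynomials~\cite{FS}. For
completeness we include their known proof, which uses Dumont's
operator~\cite{Dumont} and the variables $xy$ and $x+y$, as in~\cite{MMY}. Let
$C_n(x)$ be the sum of $x^{\exc(\pi)}$ over the $n$-cycles $\pi\in\msn$.

\begin{lemma}\label{lemma-classical}
For $n\geqslant1$, we have $C_{n+1}(x)=xA_n(x)$ and $A_n(x)\in\Gamma_{n-1}$.
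\end{lemma}
\begin{proof}
Give the arrow $i\to\pi(i)$ weight $x$ if $\pi(i)>i$ and weight $y$ otherwise,
and weight $\pi$ by the product over its arrows. Let $\widehat A_n$ and
$\widehat C_n$ be the total weights of $\msn$ and of its $n$-cycles. Inserting
$n+1$ into an arrow replaces the weight of that arrow by $xy$, so summing over
all arrows applies the derivation $D=xy(\partial_x+\partial_y)$. Adding $n+1$
as a fixed point multiplies the weight by $y$. Thus
$$\widehat C_{n+1}=D\widehat C_n,\qquad
x\widehat A_{n+1}=xy\widehat A_n+xD\widehat A_n=D(x\widehat A_n).$$
As $\widehat C_2=x\widehat A_1=xy$, we get
$\widehat C_{n+1}=x\widehat A_n=D^{n-1}(xy)$. Since $D(xy)=xy(x+y)$ and
$D(x+y)=2xy$, the product rule shows that $D^{n-1}(xy)$ is a nonnegative
combination of the $(xy)^{i+1}(x+y)^{n-1-2i}$ with
$0\leqslant i\leqslant(n-1)/2$. Now set $y=1$.
\end{proof}

\begin{proof}[{\bf A proof of Theorem~\ref{thm-main}}]
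All three statements hold when $q=0$, so let $q>0$, and put $t=pq$. Only the
identity has no excedance, and only the cycle $(1,2,\ldots,n)$ has $n-1$.
Hence $A_1(x,p,q)=t$ and
\begin{equation}\label{ends}
A_n(x,p,q)=t^n+\cdots+qx^{n-1}\qquad(n\geqslant2).
\end{equation}

$(a)\Rightarrow(b)$. In $A_n(x,p,q)$, a fixed point has weight $t$, and a
cycle of length $\ell\geqslant2$ has weight $q=t^\ell+(q-t^\ell)$. We may
therefore sum instead over permutations whose cycles are colored as follows:
\begin{itemize}
\item a {\it red} cycle has any length $\ell\geqslant1$, and weight $t^\ell$;
\item a {\it blue} cycle has length $\ell\geqslant2$, and weight $q-t^\ell$.
\end{itemize}
The number of excedances in a cycle depends only on the relative order of its
letters. Fix the set of red letters, say of size $j$. The red cycles form an
arbitrary permutation of this set, and the product of their weights is always
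$t^j$, so they contribute $t^jA_j(x)$. The blue cycles partition the other
letters into blocks of size at least two. By Lemma~\ref{lemma-classical}, the
possible cycles on a block $B$ contribute $(q-t^{|B|})\,xA_{|B|-1}(x)$.
Therefore
\begin{equation}\label{key}
A_n(x,p,q)=\sum_{j=1}^n\binom{n}{j}t^jA_j(x)\,\theta_{n-j}(x)\;+\;\theta_n(x),
\end{equation}
where the last term is the case $j=0$, and
\begin{equation}\label{theta}
\theta_m(x)=\sum_{\mathcal P}\prod_{B\in\mathcal P}
\bigl(q-t^{|B|}\bigr)\,xA_{|B|-1}(x).
\end{equation}
Here $\mathcal P$ runs over the set partitions of $[m]$ with no singleton
block, so that $\theta_0(x)=1$ and $\theta_1(x)=0$.

By $(a)$, we have $t^\ell\leqslant t^2\leqslant q$ for all $\ell\geqslant2$.
So, by Lemma~\ref{lemma-classical}, the factor of $B$ in~\eqref{theta} lies in
$x\Gamma_{|B|-2}\subseteq\Gamma_{|B|}$. Now~\eqref{product} gives
$\theta_m(x)\in\Gamma_m$ for all $m\geqslant0$, and also
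$\theta_n(x)\in x\Gamma_{n-2}$. Each term of the sum in~\eqref{key} lies in
$\Gamma_{j-1}\Gamma_{n-j}\subseteq\Gamma_{n-1}$. Thus~\eqref{key} has the form
$a(x)+xb(x)$ with $a(x)\in\Gamma_{n-1}$ and $b(x)\in\Gamma_{n-2}$, which
is~$(b)$.

$(b)\Rightarrow(c)$. This is Proposition~\ref{prop-alt}.

$(c)\Rightarrow(a)$. By~\eqref{ends}, we have $t^n\leqslant q$ for all
$n\geqslant2$. The case $n=2$ gives $p^2q\leqslant1$, and letting $n\to\infty$
gives $pq\leqslant1$.
\end{proof}

\begin{proof}[{\bf A proof of Theorem~\ref{thm-MMYY}}]
Condition $(a)$ holds for all $p,q\in[0,1]$. Part~$(i)$ is $(b)$ with $p=1$,
and part~$(ii)$ is~$(c)$.
\end{proof}

\begin{example}
For $n=3$ and $t=pq$, identity~\eqref{key} reads
$$t^3+(q+3tq)x+qx^2=
\underbrace{t^3(1+4x+x^2)+3t(q-t^2)x}_{a(x)}
+x\underbrace{(q-t^3)(1+x)}_{b(x)}.$$
\end{example}

\section{The symmetric decomposition of $A_n^{(k)}(x)$ and general cycle
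weights}\label{sec-applications}

The {\it $1/k$-Eulerian polynomial} is $A_n^{(k)}(x)=k^nA_n(x,1,1/k)$. For a
positive integer $k$, its symmetric decomposition
$(a_n^{(k)}(x),b_n^{(k)}(x))$ is described in~\cite{MMYY} by recurrences and by
$k$-Stirling permutations. Identity~\eqref{key} gives explicit formulas.

\begin{corollary}
Let $k\geqslant1$ be real, and put
$$E_m(x)=\sum_{\pi\in\mathcal S_m}x^{\exc(\pi)}
\prod_{c}\bigl(k^{|c|-1}-1\bigr),\qquad E_0(x)=1,$$
where $c$ runs over the cycles of $\pi$ and $|c|$ is the length of $c$. Then
for $n\geqslant1$,
$$a_n^{(k)}(x)=\sum_{j=1}^n\binom{n}{j}A_j(x)E_{n-j}(x),\qquad
xb_n^{(k)}(x)=E_n(x).$$
\end{corollary}
\begin{proof}
Take $t=q=1/k$. Then $k^\ell(q-t^\ell)=k^{\ell-1}-1$, which vanishes for
$\ell=1$. Hence $k^m\theta_m(x)=E_m(x)$, and it remains to
multiply~\eqref{key} by $k^n$.
\end{proof}

For instance,
\begin{align*}
a_4^{(k)}(x)&=(1+x)^3+(4k^2+6k-2)x(1+x),\\
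b_4^{(k)}(x)&=(k^3-1)(1+x)^2+(2k^3+3k^2-6k+1)x,
\end{align*}
in agreement with the values in~\cite[Section~3]{MMYY}.

The argument does not need the longer cycles to share one weight.

\begin{proposition}
Let $w_1\geqslant0$ and $w_2,w_3,\ldots>0$, and put
$$W_n(x)=\sum_{\pi\in\msn}x^{\exc(\pi)}\prod_c w_{|c|},$$
where $c$ runs over the cycles of $\pi$. If $w_\ell\geqslant w_1^\ell$ for
$2\leqslant\ell\leqslant n$, then $W_n(x)$ is bi-$\gamma$-positive. If
$w_n<w_1^n$, then $W_n(x)$ is not alternatingly increasing.
\end{proposition}
\begin{proof}
For $n\geqslant2$ we have $W_n(x)=w_1^n+\cdots+w_nx^{n-1}$, as
in~\eqref{ends}, and this gives the second claim. For the first, repeat the
proof of $(a)\Rightarrow(b)$ with $t=w_1$, giving a blue cycle of length
$\ell$ the weight $w_\ell-t^\ell\geqslant0$.
\end{proof}

\section{Concluding remarks}

The coloring explains why two centers of symmetry occur. Blue cycles on $m$
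letters contribute a polynomial with center $m/2$, while the red cycles on
$j\geqslant1$ letters together contribute one with center $(j-1)/2$. The total
is $(n-1)/2$ if some cycle is red, and $n/2$ if none is.

The criterion~\cite[Theorem~6]{MMYY} was not needed above. As it applies to
other families, we close with its statement and a condensed form of its authors'
argument. Let $F(x,y)=\sum_{i=0}^ny^ig_i(x)$ with $g_i(x)\in\Gamma_{n-i}$, and
let $F(x,1)$ be bi-$\gamma$-positive of degree $n-1$. The criterion says that,
for $y\in[0,1]$, the coefficients $f_r=[x^r]F(x,y)$ satisfy
$f_0\leqslant f_{n-1}\leqslant f_1\leqslant f_{n-2}\leqslant\cdots
\leqslant f_{\lrf{n/2}}$. To see this, let $r\leqslant s$. If
$r+s\geqslant n-i$, then $r$ is at least as close as $s$ to the center of
$g_i$, so $[x^r]g_i\geqslant[x^s]g_i$. For $r+s=n$ this holds for every $i$,
and gives $f_s\leqslant f_r$. For $r+s=n-1$ it holds for every $i\geqslant1$.
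In that case the inequality $f_r\leqslant f_s$, true at $y=1$ by
Proposition~\ref{prop-alt}, is preserved when $\sum_{i\geqslant1}(1-y^i)g_i(x)$
is subtracted from $F(x,1)$.

\end{document}
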